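\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Example}{Example}[section]
\newtheorem{Definition}{Definition}[section]
\newtheorem{Assumption}{Assumption}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Zd}{\mathbb{Z}^d_{\ge0}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\up}{{\uparrow}}
\newcommand{\TV}{\mathrm{TV}}

\title{\bf Weakly reversible reaction systems in a stochastic environment:\\ a sharp condition for ergodicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider stochastic reaction networks of arbitrary size and molecularity whose rate constants are driven by a stochastic environment. The constants may be unbounded and may vanish, provided the reactions that are switched on always form a weakly reversible network. We give a necessary and sufficient condition on an ergodic Markov environment for all such systems to be ergodic: the largest ratio of rate constants that it permits along reaction cycles during one excursion must have finite moments of all orders. Nothing is required of the size of the rates. Sufficiency extends to stationary environments that are not Markov, and the stationary distribution is determined by the unique stationary solution of a stochastic recurrence equation. The results rest on a tail bound for the master equation with arbitrary time-dependent rates of bounded ratio. It is obtained from a Lyapunov function defined on probability distributions instead of states.
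\end{abstract}

\section{Introduction}

The molecule counts of a biochemical system are commonly modelled by a continuous-time Markov chain (CTMC) whose transitions are the reactions of a network. In a cell, the rate constants of such a model depend on enzymes and other resources, which fluctuate and are sometimes absent. A structural criterion for stability is therefore most useful when it survives these fluctuations.

In a constant environment the main structural criterion is weak reversibility: every reaction lies on a directed cycle of the reaction graph. Anderson and Kim \cite{AK} conjectured that it implies positive recurrence for all rate constants. Partial results cover complex balanced systems \cite{ACK10}, certain networks with one linkage class \cite{ACK20}, and networks with two species \cite{AACLM}. The conjecture was recently proved by Cappelletti and Cuniberti \cite{CC} and by Peng, Deng, Zou and Li \cite{PDZL}. The first of these papers also allows rate coefficients that depend on the counts and stay between two positive constants. Both build on OpenAI's proof of boundedness and persistence for the deterministic model \cite{OAI}.

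For a stochastic environment the theory is essentially linear. Cappelletti, Pal Majumder and Wiuf \cite{CPW} let the rates depend on an ergodic CTMC with countably many states. They proved ergodicity of mono-molecular networks under a graphical condition and an integrability condition, and identified the stationary distribution as a Poisson mixture. Their method uses an explicit formula for the finite-time distribution, and they showed by example that non-linear networks can be transient or explosive. Switching among finitely many networks with asymptotically linear rates is studied in \cite{CHX}. Markov switching among finitely many weakly reversible networks follows from \cite{CC}, by adding one species for each state of the environment. None of these results applies to
\begin{equation}\label{intro}
G\rightleftharpoons G',\quad G'\to G'+P,\quad P\to0,\qquad\quad
0\rightleftharpoons A+B,\quad B\rightleftharpoons 2B,\quad P+2B\to P+B .
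\end{equation}
Here a gene produces an enzyme $P$, whose count is unbounded, and the enzyme accelerates one reaction of a non-linear reversible network.

In this paper we treat all weakly reversible networks in all ergodic environments. The relevant quantity is the \emph{bias} $K(x)$ in the state $x$ of the environment: every reaction must lie on a cycle whose rate constants are at least $1/K(x)$ times its own. Whole cycles may be arbitrarily fast, arbitrarily slow, or switched off. Our main result, Theorem \ref{main}, says that all systems with bias at most $K(\cdot)$ are ergodic if and only if the maximum of $K$ over an excursion of the environment has finite moments of all orders. When the condition fails, ergodicity is lost already for a reversible bimolecular network of deficiency zero. When the bias is bounded, every ergodic environment gives an ergodic system, with no integrability assumption on the rates. Theorem \ref{quenched} extends sufficiency to general stationary environments and characterises the stationary distribution.

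The explicit finite-time formula of \cite{CPW} is replaced by an estimate, Theorem \ref{finite}. For any time-dependent rates of bias at most $K$, the counts have exponential tails beyond a threshold that is polynomial in $K$, uniformly in time and in the rates. No common Foster--Lyapunov function can give such a bound (Example \ref{nolyap}). We construct instead a convex, piecewise linear function of the \emph{distribution} of the counts, which does not increase along any of the corresponding master equations. The main tool is an extension of the affine approximation lemma of \cite{OAI} from vectors to measures on $\Zd$. The argument does not use the recurrence theorem of \cite{CC,PDZL}, and yields it as the case of a constant environment.

Section \ref{back} fixes notation. Section \ref{case} analyses a family of networks that shows which moments are needed, and Section \ref{general} introduces the general assumption. The finite-time estimate is in Section \ref{ft} and the long-time results are in Section \ref{stat}. Section \ref{gene} gives applications. Two lemmas are proved in the Appendix.

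\section{Background and definitions}\label{back}

Inequalities between vectors are component-wise, and $|z|=\sum_i|z_i|$. For $y,z\in\Zd$ let $(z)_y=\prod_i z_i!/(z_i-y_i)!$ if $z\ge y$, and $(z)_y=0$ otherwise. For a measure $\rho$ and a function $f$ we write $\langle\rho,f\rangle=\sum_z\rho(z)f(z)$. We set $\log0=-\infty$.

In a partially ordered set let $\up a=\{a'\colon a'\ge a\}$. A set $U$ is an \emph{upper set} if $\up a\subseteq U$ for all $a\in U$. By Dickson's lemma \cite{Dickson}, every subset of $\Zd$ has finitely many minimal points, and each of its points dominates one of them. We use three consequences. Every upper set of $\Zd$ is a finite union of sets $\up a$. There is no infinite strictly increasing sequence of upper sets. A non-increasing function on $\Zd$ attains its supremum on every non-empty set.

\subsection{Reaction systems and environments}

A reaction network on $d$ species consists of reactions $y_r\to y_r'$, $r=1,\dots,k$, between \emph{complexes} $y_r\ne y_r'$ in $\Zd$. These are the edges of the reaction graph. Let $\xi_r=y_r'-y_r$, and let $m\ge1$ be the largest value of $|y|$ over the complexes. The \emph{components} of the network are the classes of the equivalence relation on $\Zd$ generated by $b+y_r\sim b+y_r'$, $b\in\Zd$. If the network is weakly reversible, any state of a component can be reached from any other by firing reactions.

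A \emph{kinetics} is a family of functions $\lambda_r\colon\Zd\to\R_{\ge0}$ with $\lambda_r(z)=0$ unless $z\ge y_r$. Its generator is
$$Lf(z)=\sum_r\lambda_r(z)\big(f(z+\xi_r)-f(z)\big).$$
It is of \emph{mass-action} type if $\lambda_r(z)=\kappa_r(z)_{y_r}$ for constants $\kappa_r\ge0$.

Except in Section \ref{recurrence}, the \emph{environment} $X$ is an irreducible, non-explosive, positive recurrent CTMC on a countable set $\Gamma$ with at least two elements. Its stationary distribution is $\pi$, and $q_x$ is the rate of leaving $x$. Following \cite{CPW}, a \emph{reaction system with environment $X$} is a network with a kinetics $\lambda(x,\cdot)$ for each $x\in\Gamma$, such that no $\lambda_r$ vanishes identically on $\Gamma\times\Zd$. Given the path of $X$, the counts $Z(t)$ evolve as the time-inhomogeneous chain with kinetics $\lambda(X(t),\cdot)$. The pair $(X,Z)$ is a CTMC. The system is \emph{ergodic for any initial condition} if this chain is non-explosive and, from every initial state, its law converges in total variation to a probability distribution.

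Fix $x_0\in\Gamma$. For a function $K\colon\Gamma\to[1,\infty)$, let
$$K^*=\max_{0\le t\le\tau}K(X(t)),$$
where $X(0)=x_0$ and $\tau$ is the time of the first return to $x_0$.

\section{A case study}\label{case}

Consider a gene with states $G_0,\dots,G_l$, $l\ge2$, and a species $S$, with reactions
\begin{equation}\label{ladder}
G_i\rightleftharpoons G_{i+1}+S\quad(0\le i<l),\qquad\qquad G_l\rightleftharpoons G_l+S .
\end{equation}
The network is reversible and bimolecular. It has $2l+1$ complexes, $l$ linkage classes and rank $l+1$, so its deficiency is zero. In a constant environment it therefore has product-form stationary distributions \cite{ACK10}. However, an excess of $S$ pushes the gene away from $G_l$, the only state in which the excess can be removed. The system recovers very slowly from a short period of large bias.

\begin{Proposition}\label{necessity}
Let $X$ be an environment and let $K\colon\Gamma\to[1,\infty)$ be unbounded. There are mass-action rate constants for \eqref{ladder} with the following properties. In each state $x$, the constant of any reaction is at most $K(x)$ times that of its reverse. If the system is ergodic for any initial condition, then
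$$P(K^*\ge u)=O\big(u^{-(l-1)/2}\big)\qquad\text{as }u\to\infty .$$
\end{Proposition}

\begin{proof}
For $j\ge5$ let $B_j=\{x\ne x_0\colon K(x)\ge4^j\}$. For $x\in B_j$, let $s_j(x)$ be $q_x$ times the probability that $X$, after leaving $x$, reaches $x_0$ without visiting $B_j$ again. Put $s_j=0$ outside $B_j$. Give the first $l$ reversible pairs the constant $1_{\{x=x_0\}}$ in both directions. Give $G_l\to G_l+S$ and its reverse the constants
$$\kappa_+(x)=\sum_{j\ge5}2^js_j(x),\qquad \kappa_-(x)=\sum_{j\ge5}2^{-j}s_j(x).$$
The sums are finite, and $\kappa_-\le\kappa_+\le K\kappa_-$.

Assume there is one copy of the gene, and write $(i,a)$ for the state with $G_i$ and $a$ molecules of $S$. An excursion of $X$ from $x_0$ leaves $(i,a)$ unchanged if $i<l$. In the state $G_l$ the molecules of $S$ arrive at rate $\kappa_+$ and are removed independently at rate $\kappa_-$. So, as in \cite[Proposition 3.1]{CPW}, an excursion takes $(l,0)$ to $(l,Y)$, where $Y$ is conditionally Poisson with mean
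$$W=\int_0^\tau\kappa_+(X(u))\,e^{-\int_u^\tau\kappa_-(X(s))ds}\,du .$$

We first bound $W$ from below. Start $X$ at $x\ne x_0$, and let $I_j$ be the integral of $s_j(X(t))$ up to the hitting time of $x_0$. Decomposing according to the last visit to $B_j$, we see that $E_xI_j$ is the probability of visiting $B_j$ before $x_0$. It is at most $1$, with equality for $x\in B_j$. The Markov property then gives $E_xI_j^2\le2$. By the Paley--Zygmund inequality, $P_x(I_j\ge1/2)\ge1/8$ for $x\in B_j$. The integral of $\kappa_-$ up to the same time has mean at most $\sum_{j\ge5}2^{-j}=1/16$, so it exceeds $1$ with probability at most $1/16$. The strong Markov property at the hitting time of $B_j$ yields
\begin{equation}\label{Wlower}
P\big(W\ge2^{j-1}/e\big)\ge\tfrac1{16}P(K^*\ge4^j)\qquad\text{if }4^j>K(x_0).
\end{equation}

Now suppose the system is ergodic for any initial condition. The states with one gene copy form a closed irreducible class of $(X,Z)$, which must be positive recurrent. Observing $Z$ only while $X=x_0$ gives a positive recurrent CTMC, with stationary distribution $\nu>0$. For $i<l$, this chain moves from $(i,a)$ to $(i+1,a+1)$ at rate $1$, and back at rate $a+1$. Its other jumps come from excursions, which occur at rate $q=q_{x_0}$. For $a\ge l$, the balance equations at $(0,a-l),\dots,(l-1,a-1)$ give
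$$\nu(0,a-l)=(a)_l\,\nu(l,a),$$
so $\sum_a(a)_l\,\nu(l,a)\le1$. The balance equation at $(l,a)$ gives
$(q+a)\nu(l,a)\ge q\,\nu(l,0)P(Y=a)$.
Hence $E[(Y)_l/(q+Y)]<\infty$, and therefore $E(W^{l-1})=E[(Y)_{l-1}]<\infty$. The claim follows from \eqref{Wlower} and Markov's inequality.
\end{proof}

\section{The general setting}\label{general}

The case study suggests that we should control ratios of rate constants along cycles.

\begin{Definition}\label{bias}
Let $K\ge1$. A kinetics has \emph{bias at most $K$} if there are \emph{nominal constants} $\kappa_1,\dots,\kappa_k\ge0$ such that
\begin{itemize}
\item[(a)] $K^{-1}\kappa_r(z)_{y_r}\le\lambda_r(z)\le\kappa_r(z)_{y_r}$ for all $r$ and $z$;
\item[(b)] every reaction $r$ with $\kappa_r>0$ lies on a directed cycle of the reaction graph on which every reaction $r'$ satisfies $\kappa_{r'}\ge\kappa_r/K$.
\end{itemize}
\end{Definition}

A mass-action kinetics has finite bias exactly when the reactions with positive constants form a weakly reversible network. The bias does not increase if all rates in a linkage class, that is, a connected component of the reaction graph, are multiplied by the same non-negative number. Condition (a) also admits bounded regulation by the counts themselves, such as Hill functions with a basal rate. Condition (b) is an analogue of cut-balance for consensus systems \cite{HT}.

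\begin{Assumption}[Bias assumption]\label{A1}
There is a function $K\colon\Gamma\to[1,\infty)$ such that $\lambda(x,\cdot)$ has bias at most $K(x)$, with nominal constants $\kappa_r(x)$, for every $x\in\Gamma$.
\end{Assumption}

Under Assumption \ref{A1} the network is weakly reversible. Weak reversibility of the network alone is not enough: $2S\rightleftharpoons3S$ explodes if the reverse reaction is sometimes switched off on its own \cite[Example 4.2]{CPW}. The next example shows why a new method is needed when whole cycles can be switched off.

\begin{Example}\label{nolyap}
Let $L_1$ and $L_2$ be the generators of $0\rightleftharpoons A+B$ and $B\rightleftharpoons2B$, with unit constants. Both have bias $1$. Suppose $V\ge0$ satisfies $L_1V\le0$ and $L_2V\le0$ outside a finite set. A non-negative superharmonic function of an irreducible recurrent chain is constant. So for large $c$, the function $V(a,b)$ is constant on $\{a-b=c\}$ and on $\{a=c,\ b\ge1\}$. These sets overlap, and $V$ is constant on their union. In particular $V$ cannot tend to infinity.
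\end{Example}

\section{Finite-time distribution}\label{ft}

In this section the environment is a fixed path. We are given a weakly reversible network and a kinetics $\lambda(t,\cdot)$ for each $t\ge0$, with nominal constants $\kappa_r(t)$. These are measurable in $t$, and the $\kappa_r$ are locally bounded. We call a time interval $I$ a \emph{round} if $\int_I\kappa_r(t)\,dt\ge1$ for every $r$. The reactions need not be switched on simultaneously during a round.

\begin{Theorem}\label{finite}
For every weakly reversible network there are positive integers $C$ and $p$ with the following property. Suppose the kinetics has bias at most $K$ at all times. Then $Z$ is non-explosive. Moreover, let $z_*\in\Zd$ and let $n_0\ge\max\{CK^p,\,2|z_*|+1\}$ be an integer. Then
\begin{equation}\label{tail}
P\big(|Z(t)|\ge n_0+j\big)\le e^{-2j}\qquad\text{for all }j\in\Z_{\ge0}
\end{equation}
in each of the following cases:
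\begin{itemize}
\item[(a)] $Z(0)=z_*$, and $t\ge0$ is arbitrary;
\item[(b)] $Z(0)$ is in the component of $z_*$, $|Z(0)|\le4n_0$, and $[0,t]$ contains $n_0^p$ non-overlapping rounds.
\end{itemize}
\end{Theorem}

The idea is as follows. If $z_i\approx n^{w_i}$, a reaction $y\to y'$ that can fire has a rate of order $n^{w\cdot y}$, up to its nominal constant. On a cycle, the reactions that lower $w\cdot z$ should then dominate those that raise it. This comparison goes back to \cite{And}. It fails when the required molecules are absent. But if they are present with probability about $n^{v(y)}$, the mean flux has order $n^{w\cdot y+v(y)}$, and the comparison works for $w\cdot z+v(z)$. The correction $v$ depends on the current distribution. We shall find finitely many pairs $(w,v)$, and a maximum of linear functionals that always selects a suitable one.

\subsection{Two lemmas}

Let $\cA$ be either $\Zd$, or $\{1,\dots,d\}$ with no two elements comparable. Fix exponents $-\infty\le t_0<t_1<\infty$. The \emph{profile} of a finite measure $\mu$ on $\cA$ at scale $n>1$ is the function
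$$v_{\mu,n}(a)=\max\{t_0,\ \log_n\mu(\up a)\}.$$
We regard it as a point of $[t_0,\infty)^{\cA}$, with the product topology. Fix numbers $\gamma(s,t)>0$ for $t_0\le s<t\le t_1$. A \emph{score} is a function $\psi\colon\cA\times[t_0,t_1]\to[0,1]$ with $\psi(a,t)-\psi(a,s)\ge\gamma(s,t)$ whenever $s<t$. An \emph{offset below $t$} is a finite, possibly empty, sum of functions $n\mapsto n^s$ with $t_0<s<t$.

\begin{Lemma}\label{select}
Assign to each non-increasing $v\colon\cA\to[t_0,t_1]$ an arbitrary neighbourhood $O(v)$. Then there are a number $\sigma>t_0$ and a finite list of pairs $(v_i,\beta_i)$ with the following properties. Each $v_i\colon\cA\to[t_0,t_1]$ is non-increasing, each $\beta_i$ is an offset below $t_1$, and the list contains the pair $v\equiv t_1$, $\beta=0$. For all sufficiently large $n$, all scores $\psi$ and all $\mu$ with $\mu(\cA)\le2n^{t_1}$, the numbers
$$J_i=\sum_{a\in\cA}\psi(a,v_i(a))\,\mu(a)+\beta_i(n)$$
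satisfy
\begin{equation}\label{selects}
J_i\ge\max_jJ_j-n^\sigma\quad\Longrightarrow\quad v_{\mu,n}\in O(v_i).
\end{equation}
\end{Lemma}

For $\cA=\{1,\dots,d\}$ this is a version of the affine approximation lemma of \cite[Section 2]{OAI}. Finite-dimensional versions with a margin are used in \cite{CC,PDZL} to patch local Lyapunov functions together. The case $\cA=\Zd$ is the new ingredient.

Our test functions are built from $F(u)=\min\{e^u,e^{4u}\}$, with $F(-\infty)=0$. Note that
\begin{equation}\label{F}
e^{-4s}F(u)\le F(u-s)\le e^{-s}F(u)\quad(s\ge0),\qquad\quad F(u)\le e^{cu}\quad(1\le c\le4).
\end{equation}
For $w\in[0,1]^d$ let
$$D(w,\delta,n)=\big\{z\in\Zd\colon |\log_n\max\{1,z_i\}-w_i|\le\delta\text{ for all }i\big\}.$$
Given also $v\colon\Zd\to[-\infty,0]$, we say that the reaction $r$ is \emph{neutral} for $(w,v)$ if the function $w\cdot z+v(z)$ takes the same value at $b+y_r$ and $b+y_r'$ for every $b\in\Zd$. Let $N(w,v)$ be the set of reactions that are not neutral.

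\begin{Lemma}\label{drift}
Let $w\in[0,1]^d$ and let $v\colon\Zd\to[-\infty,0]$ be non-increasing. Take profiles with $t_0=-\infty$. There are a neighbourhood $O_w(v)$ of $v$ and a number $\delta=\delta(w,v)>0$ such that the following holds for all $n$ above a threshold depending only on $w$, $v$ and the network. Consider a kinetics of bias at most $n^\delta$, a number $c\in\R$ and a finitely supported measure $\rho$ on $\Zd$. Put
$$f(z)=F\big(w\cdot z+c+v(z)\big),\qquad\mu(z)=F(w\cdot z+c)\,\rho(z).$$
If $v_{\mu,n}\in O_w(v)$ and $\sum_{z\notin D(w,\delta,n)}(1+|z|)^m\mu(z)\le n^{-1/\delta}$, then
$$\langle\rho,Lf\rangle\le-n^{-1/\delta}\sum_{r\in N(w,v)}\kappa_r .$$
\end{Lemma}

Both lemmas are proved in the Appendix.

\subsection{A Lyapunov function on distributions}

We apply Lemma \ref{select} twice. First, for each $w\in[0,1]^d$, take $\cA=\Zd$, $[t_0,t_1]=[-\infty,0]$, $\gamma(s,t)=e^{4t}(1-e^{s-t})$ and the neighbourhoods $O_w(v)$. This gives a finite list $(v_{w,i},\beta_{w,i})_i$ and a number $\sigma_w\in\R$. Choose $\delta_w>0$ with $-1/\delta_w\le\sigma_w$ and $\delta_w\le\delta(w,v_{w,i})$ for all $i$.

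Second, take $\cA=\{1,\dots,d\}$, $[t_0,t_1]=[0,1]$, $\psi(a,t)=t$ and $\gamma(s,t)=t-s$. Give $w$ the neighbourhood of radius $\delta_w$ in the maximum norm, and regard a state $z$ as a measure on $\cA$. We obtain a finite list $(w_\alpha,\beta_\alpha)_{\alpha\in A}$ and a number $\sigma$, which we may take in $(0,1)$. Define
$$e_{\alpha,n}(z)=w_\alpha\cdot z+\beta_\alpha(n)-n,\qquad H_n(z)=\max_{\alpha\in A}e_{\alpha,n}(z).$$
One of the functions $e_{\alpha,n}$ is $|z|-n$. For large $n$,
\begin{equation}\label{active}
|z|\le2n\ \text{ and }\ e_{\alpha,n}(z)\ge H_n(z)-n^\sigma\quad\Longrightarrow\quad z\in D(w_\alpha,\delta_{w_\alpha},n).
\end{equation}

Write $(v_{\alpha,i},\beta_{\alpha,i})_i$ for the list attached to $w_\alpha$, and let $M=\max_\alpha1/\delta_{w_\alpha}$. These finitely many objects depend only on the network. Let $n_0$ be an integer so large that for all real $n\ge n_0$,
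\begin{equation}\label{offsets}
0\le\beta_\alpha(n)\le n/10,\qquad0\le\beta_\alpha'(n)\le1/10,\qquad0\le\beta_{\alpha,i}(n)\le1/2 .
\end{equation}
A \emph{label} is a triple $\chi=(n,\alpha,i)$, where $n\ge n_0$ is an integer. Let $N_\chi=N(w_\alpha,v_{\alpha,i})$. For $\theta\in\{2,3\}$ and a finitely supported sub-probability measure $\rho$, define
$$f_\chi(z)=F\big(e_{\alpha,n}(z)+v_{\alpha,i}(z)\big),\qquad
\varphi^\theta_\chi(\rho)=\frac{e^{\theta n}\langle\rho,f_\chi\rangle}{1-\beta_{\alpha,i}(n)},\qquad
\Psi_\theta(\rho)=\max\Big\{e^{\theta n_0},\ \sup_\chi\varphi_\chi^\theta(\rho)\Big\}.$$

We have $f_\chi(z)\le F(|z|-0.9n)$. If $\rho$ is supported on $\{|z|\le R\}$, then $\varphi^\theta_\chi(\rho)\le2e^{4R-0.6n}$. So only finitely many labels, determined by $R$, contribute to $\Psi_\theta(\rho)$. For the point mass $1_z$, inequality \eqref{F} with $c=\theta/0.9$ gives
\begin{equation}\label{initial}
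\varphi^\theta_\chi(1_z)\le2e^{4|z|}.
\end{equation}
Each list contains the pair $v\equiv0$, $\beta=0$. Hence, for all integers $n\ge n_0$,
\begin{equation}\label{markov}
\rho(|z|\ge n)\le e^{-\theta n}\Psi_\theta(\rho),\qquad\rho(H_n\ge0)\le|A|\,e^{-\theta n}\Psi_\theta(\rho).
\end{equation}

\begin{Lemma}\label{key}
Let $n_0$ exceed a constant that depends only on the network, and let the kinetics have bias at most $n_0^{1/M}$. If $\chi=(n,\alpha,i)$ satisfies $\varphi_\chi^\theta(\rho)\ge(1-n^{-M})\Psi_\theta(\rho)$, then
$$e^{\theta n}\langle\rho,Lf_\chi\rangle\le-n^{-M}\,\Psi_\theta(\rho)\sum_{r\in N_\chi}\kappa_r .$$
\end{Lemma}

\begin{proof}
Let $\tilde\rho=e^{\theta n}\rho/\Psi_\theta(\rho)$ and $\mu(z)=F(e_{\alpha,n}(z))\tilde\rho(z)$. It suffices to check the two hypotheses on $\mu$ in Lemma \ref{drift}, applied to $w_\alpha$, $v_{\alpha,i}$ and $\tilde\rho$.

By \eqref{F}, the function $\psi(z,t)=F(e_{\alpha,n}(z)+t)/F(e_{\alpha,n}(z))$ is a score. For this score,
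$$J_j=\big(1-\beta_{\alpha,j}(n)\big)\frac{\varphi^\theta_{(n,\alpha,j)}(\rho)}{\Psi_\theta(\rho)}+\beta_{\alpha,j}(n).$$
Thus $J_j\le1$ for all $j$, while $J_i\ge1-n^{-M}$. The pair $v\equiv0$, $\beta=0$ shows that $\mu$ has mass at most $1$. By \eqref{selects}, $v_{\mu,n}\in O_{w_\alpha}(v_{\alpha,i})$.

Next we claim that for $j\in\Z_{\ge0}$,
$$\tilde\rho(H_n\ge j)\le|A|e^{-2j},\qquad\tilde\rho(H_n\ge-0.9j)\le|A|e^{3j}.$$
By \eqref{offsets} we have $H_{n+j}\ge H_n-j$, and $H_{n-j}\ge H_n+0.9j$ if $n-j\ge n_0$. So both bounds follow from \eqref{markov}, except for the second when $n-j<n_0$. In that case the total mass of $\tilde\rho$ is at most $e^{\theta(n-n_0)}\le e^{3j}$. This proves the claim.

Let $\Delta=|H_n|+H_n-e_{\alpha,n}\ge0$. Since $F(e_{\alpha,n})\le e^{-(H_n-e_{\alpha,n})}F(H_n)$, the claim gives
$$\langle\mu,e^{\Delta/2}\rangle\le\big\langle\tilde\rho,F(H_n)e^{|H_n|/2}\big\rangle
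\le|A|\sum_{j\ge0}\Big(e^{1.5(j+1)}e^{-2j}+e^{-3.15j}e^{3(j+1)}\Big)<\infty .$$
Also $|z|\le n+\Delta(z)$. By \eqref{active}, every $z$ with $\Delta(z)\le n^\sigma$ lies in $D(w_\alpha,\delta_{w_\alpha},n)$. The sum of $(1+|z|)^m\mu(z)$ over the other states is $O(n^me^{-n^\sigma/4})$, with a constant depending only on the network. It is at most $n^{-M}$ when $n_0$ is large.
\end{proof}

\subsection{Proof of Theorem \ref{finite}}

Let $C\ge15$ exceed the lower bounds imposed on $n_0$ above, and let $p\ge2M+3$. Then $K\le n_0^{1/M}$, so Lemma \ref{key} applies at all times.

Let $Z(0)=z$, let $R>|z|$, and let $\tau_R$ be the first time that $|Z|>R$. Put $\rho_t=P(Z(t)\in\cdot\,,\ \tau_R>t)$. This measure solves a finite linear system with locally bounded coefficients. For $f\ge0$, the function $\langle\rho_t,f\rangle$ is locally Lipschitz, and its derivative is at most $\langle\rho_t,L_tf\rangle$ almost everywhere, where $L_t$ is the generator at time $t$. Write $\Psi_\theta(t)$ and $\varphi^\theta_\chi(t)$ for the values at $\rho_t$.

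The function $\Psi_\theta(t)$ is a maximum of finitely many locally Lipschitz functions. At almost every $t$, its derivative equals that of a function attaining the maximum. By Lemma \ref{key}, $\Psi_\theta$ is non-increasing. So \eqref{initial} gives
\begin{equation}\label{monotone}
\Psi_\theta(t)\le\max\{e^{\theta n_0},\,2e^{4|z|}\}.
\end{equation}
By \eqref{markov}, the $m$-th moment of $\rho_t$ is bounded uniformly in $t$ and $R$. Hence the expected number of jumps up to time $t\wedge\tau_R$ is bounded in $R$. At least $(R-|z|)/m$ jumps occur up to $\tau_R$, so $P(\tau_R\le t)\to0$ as $R\to\infty$. Thus $Z$ is non-explosive. To prove \eqref{tail} it now suffices, by \eqref{markov}, to show that $\Psi_2(t)=e^{2n_0}$ for every $R$.

(a) This follows from \eqref{monotone}, because $2e^{4|z_*|}<e^{2n_0}$.

(b) Let $\varepsilon=(15n_0)^{-M}/2$, and let $[s,s']$ be a round with $\Psi_2(s')>e^{2n_0}$. We claim that
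\begin{equation}\label{contract}
\Psi_2(s')\le(1-\varepsilon)\Psi_2(s).
\end{equation}
Suppose not, and let $\chi=(n,\alpha,i)$ attain $\Psi_2(s')$. By \eqref{monotone} with $\theta=3$,
$$e^{2n_0}<\varphi^2_\chi(s')=e^{-n}\varphi^3_\chi(s')\le2e^{16n_0-n}.$$
So $n\le15n_0$ and $n^{-M}\ge2\varepsilon$. Moreover, $N_\chi$ is not empty. Otherwise $f_\chi$ would be constant on the component of $z_*$, and \eqref{initial} would give $\varphi^2_\chi(s')\le2e^{4|z_*|}<e^{2n_0}$.

By assumption $\varphi^2_\chi(s')>(1-\varepsilon)\Psi_2(s)$. On any subinterval of $[s,s']$ where $\varphi_\chi^2>(1-\varepsilon)\Psi_2(s)$, Lemma \ref{key} applies to $\chi$, so $\varphi^2_\chi$ is non-increasing there. Going backwards from $s'$, continuity shows that the inequality holds on all of $[s,s']$. Integrating Lemma \ref{key} over the round gives
$$\Psi_2(s')=\varphi^2_\chi(s')\le\Psi_2(s)-2\varepsilon\Psi_2(s').$$
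As $(1+2\varepsilon)^{-1}\le1-\varepsilon$, this is a contradiction, and \eqref{contract} holds.

Finally, $\Psi_2(0)\le2e^{16n_0}$, and the number of rounds is at least $n_0^p\ge15n_0/\varepsilon$. If $\Psi_2(t)>e^{2n_0}$, then \eqref{contract} applies to each round and gives $\Psi_2(t)\le2e^{n_0}$, which is impossible.\hfill$\square$

\section{Ergodicity and the stationary distribution}\label{stat}

\subsection{A necessary and sufficient condition}

We can now state the main result.

\begin{Theorem}\label{main}
Let $X$ be an environment and let $K\colon\Gamma\to[1,\infty)$. The following are equivalent.
\begin{itemize}
\item[(a)] Every reaction system with environment $X$ that satisfies Assumption \ref{A1} with this function $K$ is ergodic for any initial condition.
\item[(b)] The same is true of those systems that are reversible, bimolecular, of deficiency zero and of mass-action type.
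\item[(c)] $K^*$ has finite moments of all orders.
\item[(d)] $\log K(X(t))/\log t\to0$ almost surely as $t\to\infty$.
\end{itemize}
For a given network satisfying Assumption \ref{A1}, it suffices that $K^*$ has a finite moment of order $(p+1)^2$, with $p$ as in Theorem \ref{finite}. In that case, for each component $\cE$, the set $\Gamma\times\cE$ is a closed, irreducible and positive recurrent class of $(X,Z)$.
\end{Theorem}

The proof is in Section \ref{mainproof}. It uses a result for environments that need not be Markov.

\subsection{A recurrence relation}\label{recurrence}

In this subsection $\Gamma$ is any measurable space, and $\lambda$, $\kappa$ and $K$ are measurable in $x$.

\begin{Assumption}\label{A2}
The process $\{X(t)\colon t\in\R\}$ is jointly measurable, stationary and ergodic. For every $r$, the path $\kappa_r(X(\cdot))$ is a.s.\ locally bounded, and $P(\kappa_r(X(0))>0)>0$. Almost surely,
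\begin{equation}\label{growth}
\sup_{|t|\le T}K(X(t))=O\big(T^{1/(p+1)^2}\big)\qquad\text{as }T\to\infty .
\end{equation}
\end{Assumption}

By the Borel--Cantelli lemma, \eqref{growth} holds if $\sup_{0\le t\le1}K(X(t))$ has a finite moment of order $(p+1)^2$. Thus the environment may be, for example, an ergodic diffusion or a periodic signal with uniform phase.

Since $K(X(\cdot))$ is locally bounded, Theorem \ref{finite} shows that $Z$ does not explode. Fix a component $\cE$, and let $\Phi_{s,t}$ be the transition matrix of $Z$ on $\cE$ from time $s$ to time $t$, given $X$.

\begin{Theorem}\label{quenched}
Suppose Assumptions \ref{A1} and \ref{A2} hold. There is a process $\Pi(t)$ of probability distributions on $\cE$, jointly stationary with $X$ and determined by $\{X(s)\colon s\le t\}$, with the following properties.
\begin{itemize}
\item[(a)] Almost surely, for every $z\in\cE$,
$$\lim_{s\to-\infty}\|\Phi_{s,0}(z,\cdot)-\Pi(0)\|_{\TV}=0,\qquad\lim_{t\to\infty}\|\Phi_{0,t}(z,\cdot)-\Pi(t)\|_{\TV}=0 .$$
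\item[(b)] Up to modification, $\Pi$ is the only process of probability distributions on $\cE$ that is jointly stationary with $X$ and solves
\begin{equation}\label{SRE}
\Pi(t)=\Pi(s)\,\Phi_{s,t},\qquad s\le t .
\end{equation}
\item[(c)] Almost surely, $\Pi(0)\{|z|\ge n\}\le2e^{-n/2}$ for all large $n$.
\end{itemize}
\end{Theorem}

\begin{proof}
\emph{Step 1: tightness.} Fix $z\in\cE$, and let $n_j=2^j$ and $T_j=n_j^{p+1}$. By the ergodic theorem, $\int_0^\infty\kappa_r(X(t))dt=\infty$ a.s.\ for every $r$. So there is $\ell>0$ such that $[0,\ell]$ is a round with probability $c>0$. By the ergodic theorem again, the set of $s\in[-T,0]$ for which $[s-\ell,s]$ is a round has measure $cT+o(T)$. Hence for large $j$, the number of non-overlapping rounds in $[-T_j,-T_{j-1}]$ is at least a constant times $T_j$. Together with \eqref{growth}, this gives an a.s.\ finite $J$ such that for all $j\ge J$:
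\begin{itemize}
\item $n_j\ge2|z|+1$, and $n_j\ge CK(X(t))^p$ for all $t\in[-T_j,0]$;
\item $[-T_j,-T_{j-1}]$ contains $n_j^p$ non-overlapping rounds.
\end{itemize}
We claim that
\begin{equation}\label{tight}
\sup_{s\le0}\Phi_{s,0}\big(z,\{|\cdot|\ge2n_j\}\big)\le2e^{-2n_j}\qquad\text{for }j\ge J .
\end{equation}
For $s\ge-T_j$ this follows from Theorem \ref{finite}(a). Otherwise $-T_{i+1}\le s<-T_i$ for some $i\ge j$. Apply Theorem \ref{finite} repeatedly with $z_*=z$. Part (a) with $n_0=n_{i+1}$ gives $|Z(-T_i)|<4n_i$, except with probability at most $e^{-2n_{i+1}}$. For $h=i,\dots,j+1$, part (b) with $n_0=n_h$ shows that $|Z(-T_h)|<4n_h$ leads to $|Z(-T_{h-1})|<2n_h=4n_{h-1}$, except with probability at most $e^{-2n_h}$. A last application on $[-T_j,0]$, with $n_0=n_j$, gives $|Z(0)|<2n_j$. The total error is at most $\sum_{h\ge j}e^{-2n_h}\le2e^{-2n_j}$.

\emph{Step 2: loss of memory.} We use a coupling of a kind that is familiar for Markov chains in random environments; see, for example, \cite{LR,Tru}. Fix $z,z'\in\cE$ and $\eta>0$. Given positive constants $R$, $\ell$ and $c$, call a time $t$ \emph{good} if
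$$\sup_{s\le t}\Phi_{s,t}\big(a,\{|\cdot|>R\}\big)\le\eta\ \text{ for }a\in\{z,z'\},\qquad
\Phi_{t,t+\ell}(a,z)\ge c\ \text{ for all }a\in\cE,\ |a|\le R .$$
By \eqref{tight}, the first condition holds at $t=0$ with probability close to one if $R$ is large. Further, $\Phi_{0,\ell}(a,z)>0$ once $[0,\ell]$ contains as many non-overlapping rounds as there are steps in a path of reactions from $a$ to $z$. So we can choose $R$, then $\ell$, then $c$, such that $0$ is good with positive probability. By ergodicity, the good times are a.s.\ unbounded in both directions.

Let $t_1,\dots,t_N$ be good times with $t_{i+1}\ge t_i+\ell$. Given $X$, start two independent copies of $Z$ from $z$ and $z'$, at times $s,s'\le t_1$. Merge them at the first of the times $t_i+\ell$ at which they agree. Let $u_i$ be the probability that they have not merged by time $t_i+\ell$, and let $u_0=1$. At time $t_i$, with probability at least $u_{i-1}-2\eta$, they are unmerged and both of size at most $R$. Hence $u_i\le u_{i-1}-c^2(u_{i-1}-2\eta)$, and
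\begin{equation}\label{couple}
\|\Phi_{s,t}(z,\cdot)-\Phi_{s',t}(z',\cdot)\|_{\TV}\le2\eta+(1-c^2)^N\qquad\text{for }s,s'\le t_1,\ t\ge t_N+\ell .
\end{equation}

\emph{Step 3: conclusion.} Take the good times in the past of $t$, and let $N\to\infty$ and then $\eta\to0$ along a sequence. By \eqref{couple}, $\Phi_{s,t}(z,\cdot)$ is Cauchy as $s\to-\infty$, and its limit $\Pi(t)$ does not depend on $z$. By construction, $\Pi$ is jointly stationary with $X$, is determined by the past, and solves \eqref{SRE}. Next take positive good times and $s=0$, and let $s'\to-\infty$ in \eqref{couple}. This gives the second limit in (a). Part (c) follows from \eqref{tight}. If $\Pi'$ is another solution as in (b), then $\|\Pi'(t)-\Pi(t)\|_{\TV}\to0$ a.s., by (a) and dominated convergence. The law of this distance does not depend on $t$, so the distance is a.s.\ zero.
\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{mainproof}

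Clearly (a) implies (b). If $K$ is bounded then (c) holds. If it is unbounded, (b) implies (c) by Proposition \ref{necessity}, since $l$ is arbitrary.

Let $K_1^*,K_2^*,\dots$ be the maxima of $K$ over successive excursions from $x_0$. They are independent copies of $K^*$, and the return times grow linearly. By the two Borel--Cantelli lemmas, $E[(K^*)^q]<\infty$ if and only if a.s.\ $K_i^*\le i^{1/q}$ for all large $i$. Thus (c) and (d) are equivalent.

It remains to prove the last two assertions, which show that (c) implies (a). Take the two-sided stationary version of $X$, which is ergodic. The preceding argument, applied to the excursions in both directions of time, gives \eqref{growth}. So Assumption \ref{A2} holds, and $(X,Z)$ is non-explosive. For a component $\cE$, define
\begin{equation}\label{mixture}
\widehat\pi(x,z)=\pi(x)\,E\big[\Pi(0)\{z\}\,\big|\,X(0)=x\big],\qquad(x,z)\in\Gamma\times\cE .
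\end{equation}
Given $X$, draw $Z(0)$ from $\Pi(0)$. As $\Pi(0)$ depends only on the past of $X$, the process $\{(X(t),Z(t))\colon t\ge0\}$ is the joint CTMC with initial law $\widehat\pi$. By \eqref{SRE} and stationarity, its law is $\widehat\pi$ at all times. The set $\Gamma\times\cE$ is closed. It is irreducible, because the network is weakly reversible and each reaction is switched on in some state of $\Gamma$. An irreducible non-explosive CTMC with a stationary distribution is positive recurrent, and its law converges to that distribution \cite{Norris}.\hfill$\square$

\medskip
Formula \eqref{mixture} is the non-linear counterpart of the Poisson mixture in \cite{CPW}. For open mono-molecular networks with production of single molecules, $\Pi(t)$ is a product of Poisson distributions, and \eqref{SRE} reduces to an affine recurrence for their means.

\section{Gene regulatory networks}\label{gene}

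The following two conditions are easy to check in applications.

\begin{Corollary}\label{cor}
Suppose Assumption \ref{A1} holds.
\begin{itemize}
\item[(a)] If $\bar K=\sup_xK(x)<\infty$, the system is ergodic for any initial condition. On the component of $z_*$, the stationary counts satisfy \eqref{tail} for every integer $n_0\ge\max\{C\bar K^p,\,2|z_*|+1\}$.
\item[(b)] If $\sum_x\pi(x)q_xK(x)^q<\infty$ for all $q>0$, the system is ergodic for any initial condition.
\end{itemize}
\end{Corollary}

\begin{proof}
(a) Ergodicity follows from Theorem \ref{main}. The bound of Theorem \ref{finite}(a) passes to the limit $\Pi(0)$, and then to \eqref{mixture}.

(b) The expected number of visits to $x$ in one excursion is $\pi(x)q_x/(\pi(x_0)q_{x_0})$. Bounding $(K^*)^q$ by the sum of $K^q$ over all visits gives condition (c) of Theorem \ref{main}.
\end{proof}

Take as environment the two-state gene \cite{PY},
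$$G\rightleftharpoons G',\qquad G'\to G'+P,\qquad P\to0 ,$$
with a fixed number of gene copies. Let the protein $P$, with count $x_P$, act as an enzyme on an arbitrary weakly reversible network. Suppose each linkage class is of one of two kinds. Either its rate constants are $a_rx_P$, so that it stops when the enzyme is absent, or they are $a_r+b_rx_P$. Here $a_r>0$ and $b_r\ge0$. Then $K(x)$ and $q_x$ grow at most linearly in $x_P$, and the stationary law of $x_P$ is dominated by a Poisson distribution. By Corollary \ref{cor}(b) the system is ergodic for all parameter values. This covers \eqref{intro}.

Corollary \ref{cor}(a) can be iterated, because an ergodic pair $(X,Z)$ is itself an environment. Consider a finite cascade whose first layer is ergodic. Suppose each later layer is a weakly reversible network whose rates depend in any way on the earlier layers, with bounded bias. Then the whole cascade is ergodic, and each later layer has exponential stationary tails.

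\section{Discussion}

For weakly reversible networks, an ergodic environment cannot destroy stability by changing the speed of reaction cycles, however violently. It can do so by biasing them, and Theorem \ref{main} says exactly how much bias all networks tolerate.

Our results do not contain the mono-molecular theorem of \cite{CPW}, which allows a reaction to run while its return path is switched off. That freedom is not available for all networks, as $2S\rightleftharpoons3S$ shows. It would be interesting to know which non-linear networks admit it. We have also assumed that the counts do not influence the environment.

The exponent $p$ comes from a non-constructive argument. Proposition \ref{necessity} shows that it cannot be bounded over all networks, even bimolecular ones. The smallest moment of $K^*$ that suffices for a given network remains to be found.

\appendix
\section{Appendix}

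\subsection{Proof of Lemma \ref{select}}

We determine a profile from its largest values downwards. A \emph{stage} is a triple $(U,t,u)$, where $U\subseteq\cA$ is an upper set, $t\in[t_0,t_1]$, and $u\colon\cA\setminus U\to[t,t_1]$ is non-increasing. A \emph{completion} of the stage is a non-increasing $v\colon\cA\to[t_0,t_1]$ with $v=u$ outside $U$ and $v\le t$ on $U$. Let $v^\circ$ be the completion that equals $t$ on $U$.

A \emph{solution} of the stage consists of
\begin{itemize}
\item a finite non-empty list of pairs $(v_i,\beta_i)$, with $v_i$ a completion and $\beta_i$ an offset below $t$,
\item a neighbourhood $O$ of $u$ in $[t_0,\infty)^{\cA\setminus U}$, and real numbers $t^+>t$ and $\sigma>t_0$,
\end{itemize}
such that \eqref{selects} holds for all large $n$, all scores, and all finite measures $\mu$ with
\begin{equation}\label{hyp}
v_{\mu,n}|_{\cA\setminus U}\in O,\qquad\mu(U)\le n^{t^+}.
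\end{equation}
We may always shrink $O$ to a product of intervals that restricts only finitely many coordinates.

Say that $(U',t',u')$ \emph{refines} $(U,t,u)$ if $U'\subseteq U$, $t'\le t$, $u'=u$ outside $U$, and $u'\le t$ on $U\setminus U'$. This is a partial order. Every completion of the finer stage is a completion of the coarser one.

\medskip\noindent
\emph{Step 1: a non-empty chain of unsolvable stages has an unsolvable common refinement.} Let $U^*$ be the intersection of the sets $U$ in the chain, $t^*$ the infimum of the levels $t$, and $u^*$ the common extension of the functions $u$. Then $(U^*,t^*,u^*)$ is a stage that refines every member. Suppose it has a solution. Some member $(U,t,u)$ has $t<t^+$, and has all the finitely many coordinates restricted by $O$ outside $U$. Since $\mu(U^*)\le\mu(U)$, the same data solve that member, a contradiction.

\medskip\noindent
\emph{Step 2: if every strict refinement of $(U,t,u)$ is solvable, then $(U,t,u)$ has a solution whose list contains $(v^\circ,0)$.}

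If $t=t_0$, use this pair alone. Under \eqref{hyp} we have $t_0\le v_{\mu,n}\le t^+$ on $U$. So $v_{\mu,n}\in O(v^\circ)$ if $O$ is small and $t^+$ is close to $t_0$.

Let $t>t_0$. We use layers of increasing offsets, as in \cite{OAI}, but arrange them in a tree. Each node $\nu$ carries an upper set $U_\nu\subseteq U$, a level $t_\nu\in(t_0,t)$, and a solution of the strict refinement
$$\big(U_\nu,\ t_\nu,\ v^\circ|_{\cA\setminus U_\nu}\big).$$
Denote the data of this solution by $O_\nu$, $t_\nu^+$ and $\sigma_\nu$. Let $W_\nu\subseteq\cA\setminus U_\nu$ be the finite set of coordinates restricted by $O_\nu$. Shrinking $O_\nu$, we may assume that its factor at each $a\in W_\nu\cap U$ is $[t-\eta_\nu,t+\eta_\nu]$, where $0<\eta_\nu<t-t_\nu$.

The root has $U_\nu=\emptyset$, any level in $(t_0,t)$, the single pair $(v^\circ,0)$, and $O_\nu\subseteq O(v^\circ)$. A node $\nu$ has one child $\nu'$ for each $a\in W_\nu\cap U$, with
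$$U_{\nu'}=U_\nu\cup\up a,\qquad t_{\nu'}=t-\eta_\nu/2 .$$
Each node has finitely many children, and the upper sets increase strictly along each branch. By Dickson's lemma there is no infinite branch, so by K\"onig's lemma the tree is finite.

The new list consists of $(v^\circ,0)$ and all pairs $(v_i,\beta_i+n^{t_\nu})$, where $(v_i,\beta_i)$ is in the list of a node $\nu$ other than the root. Let $O$ impose the restrictions of $O_\nu$ on $W_\nu\setminus U$, for every $\nu$. Put $t^+=t+\min_\nu\eta_\nu$ and $\sigma=\min_\nu\min\{\sigma_\nu,t_\nu\}$.

We check that this is a solution. Let $n$ be large, let $\mu$ satisfy \eqref{hyp}, and let $J^\circ$ be the value of $(v^\circ,0)$. A function $v_i$ from the node $\nu$ agrees with $v^\circ$ outside $U_\nu$ and is at most $t_\nu$ on $U_\nu$. Its value $J_i$ in the new list therefore satisfies
\begin{equation}\label{sandwich}
n^{t_\nu}-\mu(U_\nu)\ \le\ J_i-J^\circ\ \le\ 2n^{t_\nu}-\gamma(t_\nu,t)\,\mu(U_\nu),
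\end{equation}
where for the root only the upper bound is asserted.

Suppose $J_i$ is within $n^\sigma$ of the maximum. Then $J_i-J^\circ\ge-n^{t_\nu}$, so
$$\mu(U_\nu)\le3n^{t_\nu}/\gamma(t_\nu,t)\le n^{t_\nu^+}.$$
Suppose that $\mu(\up a)<n^{t-\eta_\nu}$ for some $a\in W_\nu\cap U$. The corresponding child $\nu'$ then has $\mu(U_{\nu'})=O(n^{t-\eta_\nu})$. By \eqref{sandwich}, any pair $j$ from $\nu'$ satisfies
$$J_j-J^\circ\ge\tfrac12n^{t-\eta_\nu/2}>3n^{t_\nu}\ge J_i-J^\circ+n^\sigma,$$
a contradiction. Hence $t-\eta_\nu\le v_{\mu,n}(a)\le t^+$ for all $a\in W_\nu\cap U$. The restrictions on $W_\nu\setminus U$ hold by the choice of $O$. So $\mu$ satisfies \eqref{hyp} for the solution at $\nu$. All pairs from $\nu$ received the same additional offset, so the pair $i$ is within $n^{\sigma_\nu}$ of the maximum in the list of $\nu$. It follows that $v_{\mu,n}\in O(v_i)$.

\medskip\noindent
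\emph{Step 3.} If some stage were unsolvable, Step 1 and Zorn's lemma would give an unsolvable stage all of whose strict refinements are solvable. This contradicts Step 2. So every stage is solvable. Applying Step 2 to the stage with $U=\cA$ and $t=t_1$ proves the lemma, since $2n^{t_1}\le n^{t^+}$ for large $n$.\hfill$\square$

\subsection{Proof of Lemma \ref{drift}}

As in \cite{CC,PDZL}, we follow a cycle of reactions while keeping the unused molecules fixed. For $b\in\Zd$ and a complex $y$, let $h_b(y)=w\cdot y+v(b+y)$. Say that the reaction $r$ \emph{rises} at $b$ if $h_b(y_r')>h_b(y_r)$, and \emph{falls} at $b$ if $h_b(y_r')<h_b(y_r)$. These are exactly the cases in which the jump from $b+y_r$ to $b+y_r'$ increases or decreases $f$. Define
$$h_r^+=\sup\{h_b(y_r)\colon r\text{ rises at }b\},\qquad h_r^-=\sup\{h_b(y_r)\colon r\text{ falls at }b\},$$
with $\sup\emptyset=-\infty$. By Dickson's lemma, each supremum over a non-empty set is attained. Note that $h_r^-$ is finite if $r$ falls somewhere.

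\medskip\noindent
\emph{Step 1: if $r\in N(w,v)$, every directed cycle through $r$ contains a reaction $r'$ with $h_{r'}^->h_r^+$.} If $r$ never rises, take $r'=r$. Otherwise let $b$ attain $h_r^+$, and follow the cycle from $y_r'$ back to $y_r$. Let $r'$ be the first reaction whose product $y$ has $h_b(y)<h_b(y_r')$. Then $r'$ falls at $b$, and $h^-_{r'}\ge h_b(y_{r'})\ge h_b(y_r')>h_r^+$.

As there are finitely many reactions, we can choose $\varepsilon>0$ and real numbers $a_r>h_r^+$ such that
\begin{equation}\label{gap}
h^-_{r'}>h_r^+\quad\Longrightarrow\quad h^-_{r'}\ge a_r+4\varepsilon .
\end{equation}

\medskip\noindent
\emph{Step 2: the neighbourhood.} The reaction $r$ can increase $f$ only from states in the upper set
$$V_r^+=\{z\colon v(z)\le h_r^+-w\cdot y_r\}.$$
This set has finitely many minimal points. If $v_{\mu,n}$ is close enough to $v$ at these points, then for large $n$,
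\begin{equation}\label{upmass}
\mu(V_r^+)\le n^{a_r-w\cdot y_r}.
\end{equation}
If $r$ falls somewhere, let $b_r$ attain $h_r^-$, put $z_r=b_r+y_r$, and define
$$V_r^-=\{z\ge z_r\colon v(z)=v(z_r)\}=\up z_r\setminus\{v<v(z_r)\}.$$
The upper set $\{v<v(z_r)\}$ has finitely many minimal points. If $v_{\mu,n}$ is close enough to $v$ at these points and at $z_r$, then the mass of this set is $o(\mu(\up z_r))$, and for large $n$,
\begin{equation}\label{downmass}
\mu(V_r^-)\ge n^{h_r^--w\cdot y_r-\varepsilon/2}.
\end{equation}
These finitely many requirements define $O_w(v)$.

\medskip\noindent
\emph{Step 3: the fluxes.} Write $\langle\rho,Lf\rangle=\sum_r(L_r^+-L_r^-)$, where $L_r^+\ge0$ and $L_r^-\ge0$ collect the jumps of $r$ that increase and decrease $f$, respectively. We have $(z)_y\le(1+|z|)^m$ for all $z$ and all complexes $y$. For $z\in D(w,\delta,n)$ with $z\ge y$,
$$m^{-m}n^{w\cdot y-m\delta}\le(z)_y\le n^{w\cdot y+m\delta}.$$
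Below, $\delta\le\varepsilon$ is chosen small in terms of $\varepsilon$, $m$ and the numbers $a_r$, $h_r^-$, and then $n$ is taken large.

Since $v\le0$ and $w\cdot\xi_r\le m$, inequality \eqref{F} gives $\rho(z)f(z+\xi_r)\le e^{4m}\mu(z)$. By \eqref{upmass},
\begin{equation}\label{gain}
L_r^+\le e^{4m}\kappa_r\big(n^{a_r+m\delta}+n^{-1/\delta}\big)\le\kappa_rn^{a_r+\varepsilon}.
\end{equation}
If $r$ is neutral, then $L_r^+=0$.

Now suppose $r$ falls somewhere, and let $z\in V_r^-$. Then $z+\xi_r\ge b_r+y_r'$. As $v$ is non-increasing, the jump lowers the argument of $F$ by at least $g_r=h_{b_r}(y_r)-h_{b_r}(y_r')\in(0,\infty]$. By \eqref{F},
$$\rho(z)\big(f(z)-f(z+\xi_r)\big)\ge c_r\,\mu(z),\qquad c_r=(1-e^{-g_r})e^{4v(z_r)}>0 .$$
Summing over $V_r^-\cap D(w,\delta,n)$, and using \eqref{downmass} and Definition \ref{bias}(a), we get
\begin{equation}\label{loss}
L_r^-\ge c_rm^{-m}\kappa_r\,n^{w\cdot y_r-(m+1)\delta}\big(n^{h_r^--w\cdot y_r-\varepsilon/2}-n^{-1/\delta}\big)\ge\kappa_rn^{h_r^--\varepsilon}.
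\end{equation}

Let $r\in N(w,v)$ with $\kappa_r>0$. Apply Step 1 to the cycle given by Definition \ref{bias}(b). It yields a reaction $r'$ with $\kappa_{r'}\ge n^{-\delta}\kappa_r$ and $h^-_{r'}>h_r^+$. By \eqref{gap} and \eqref{loss}, $L^-_{r'}\ge\kappa_rn^{a_r+2\varepsilon}$. Each $r'$ is used for at most $k$ reactions $r$. With \eqref{gain}, this gives
$$\langle\rho,Lf\rangle\le\sum_{r\in N(w,v)}\kappa_r\Big(n^{a_r+\varepsilon}-\frac1kn^{a_r+2\varepsilon}\Big)\le-n^{-1/\delta}\sum_{r\in N(w,v)}\kappa_r,$$
which completes the proof.\hfill$\square$

\end{document}
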